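\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathbf d}
\newcommand{\bm}{\mathbf m}
\newcommand{\bone}{\mathbf 1}
\newcommand{\Lo}{L^\circ}
\newcommand{\oP}{\overline P}
\newcommand{\NN}{\mathsf N}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Noncommutative complete intersections]{Noncommutative complete intersections\\ without invariant theory}
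\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Etingof and Ginzburg that characterizes asymptotic representation complete intersections and computes their Hochschild homology. It uses neither invariant theory nor matrix integrals, and the general linear group plays no part in it. In one direction, the noncommutative and cyclic Koszul complexes turn out to be explicit direct summands of the Koszul complex of the representation scheme. In the other, cycles are lifted using the fact that a matrix index chosen at random is likely to be new.
\end{abstract}

\maketitle

\centerline{\sf Table of Contents}
\smallskip
\begin{center}\footnotesize
\begin{tabular}{rl}
1.&\texttt{Introduction}\\
2.&\texttt{Representation functor and Koszul complexes}\\
3.&\texttt{Noncommutative complete intersections}\\
4.&\texttt{The evaluation map}
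\end{tabular}
\end{center}

\section{Introduction}

\subsection{}
Let $A$ be a graded algebra over $\C$, given by a finite quiver with finitely many homogeneous relations. There are two ways to ask that the relations be independent.

The first is homological: $A$ is a \emph{noncommutative complete intersection} (NCCI) if its global dimension is at most $2$. The study of this condition goes back to \cite{GS}, \cite{An}.

The second is geometric. The matrix entries of the relations cut out the representation scheme $\Rep_\dd A$. One asks that they form a regular sequence, after discarding the traces of those relations that are sums of commutators. If this happens for arbitrarily large $\dd$, then $A$ is a \emph{representation complete intersection} (RCI). If it can be arranged up to any prescribed weight, then $A$ is an \emph{asymptotic RCI}.

Etingof and Ginzburg \cite{EG} proved that, for a minimal set of relations,
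\[
\text{RCI}\ \Longrightarrow\ \text{asymptotic RCI}\ \Longleftrightarrow\
\text{NCCI with }HH_2(A)=\Lo,
\]
where $\Lo$ is the space of relations that are sums of commutators. They also found the Hilbert series of $A$ and of its Hochschild homology in this case. We give a new, self-contained proof of all these statements (Theorem \ref{main}).

\subsection{}
The problem is to compare the Koszul complex of $\Rep_\dd A$ with two complexes built from words and from cyclic words in the generators and relations. In \cite{EG} this is done by identifying the stable $GL_\dd$-invariants with polynomials in traces \cite[Proposition 11.1.1]{CBEG}. The other isotypic components are then reached by adjoining even and odd dummy variables. We replace these steps by two direct constructions on monomials.

First, a word $xyz$ is recorded faithfully by the commutative monomial $x_{01}y_{12}z_{23}$, and its cyclic class by $x_{01}y_{12}z_{20}$. Extracting the coefficients of such monomials commutes with the differentials. So both noncommutative complexes are direct summands of the commutative one. This is the only comparison needed to show that an RCI algebra is NCCI and satisfies the Hilbert series formulas.

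For the converse, rescale the variables so that matrix multiplication is an average over the middle index. Introduce a formal symbol $[xy]_{\alpha\beta}$ for an entry of a product. Wherever an index $\gamma$ occurs just twice in a monomial, once as a column and once as a row, substitute
\[
x_{\alpha\gamma}\,y_{\gamma\beta}\ \longmapsto\
x_{\alpha\gamma}\,y_{\gamma\beta}+[xy]_{\alpha\beta}-\avg_{\gamma'}\,x_{\alpha\gamma'}\,y_{\gamma'\beta}.
\]
The two added terms cancel when the symbol is evaluated. When $\gamma$ is itself averaged, the first and third terms cancel and only the symbol remains. The substitution is therefore a right inverse to evaluation which commutes with the differentials up to an error $O(1/\min d_i)$. That is enough to lift cycles.

\subsection{Earlier work}
The trace comparison of \cite{EG} was extended to arbitrary augmented algebras by Berest and Ramadoss \cite{BR}; see also \cite{BFR}. The closest relative of our Proposition \ref{lift} is the stable decomposition of the homology of $\mathfrak{gl}_n(A)$ due to Feigin--Tsygan \cite{FT} and Hanlon \cite{Ha}, generalized in \cite{Do}. These stability theorems all rest on invariant theory.

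Our contribution is the pair of arguments in \S\ref{eval}, and they too have antecedents. Recording a word by a commutative monomial is the letterplace device, see \cite{LL}. Subtracting the average over an index is Hoeffding's projection \cite{Ho}. Neglecting accidental coincidences of indices is familiar from the moment method for random matrices.

The results of \S\ref{homol} are known. We prove them directly, so that neither Anick's theorem nor the Karoubi--de Rham complex and the general theory of cyclic homology used in \cite{EG} need be quoted. Lemma \ref{anick} is due to Anick \cite{An}. The proof of Proposition \ref{hoch} combines the periodic exact sequence of a free algebra, cf.\ \cite{Qu}, with Goodwillie's use of the Euler derivation \cite{Go}; compare \cite{Lo}. Lemma \ref{count} is the necklace count invoked in \cite[\S3.7]{EG}; see also \cite{Ig}, \cite{Lo}, \cite{AS}.

\subsection{Layout of the paper}
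In \S\ref{defs} we define the three complexes and state the theorem. In \S\ref{homol} we show that its homological condition amounts to the acyclicity of the two noncommutative complexes, and we derive the formulas from that. The comparison with representation schemes is carried out in \S\ref{eval}.

\section{Representation functor and Koszul complexes}\label{defs}

\subsection{Basic definitions}
Let $I$ be a finite set and let $R=\bigoplus_{i\in I}\C e_i$, with orthogonal idempotents $e_i$. Tensor products of $R$-modules are over $R$. The symbol $\Sym$ denotes the free graded-commutative algebra over $\C$, and signs follow the Koszul rule for homological degree. We call a complex \emph{acyclic} if its homology vanishes in all positive degrees.

Everything also carries a \emph{weight} grading. We write $|x|$ for the weight of $x$, $M[n]$ for the part of weight $n$, $M_+$ for the part of positive weight, and $h(M)$ for the Hilbert series. For an $R$-bimodule, $h(M)$ is the matrix with entries $h(e_iMe_j)$, and we put $M_\natural=\bigoplus_i e_iMe_i$.

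A \emph{$(V,L)$-datum} consists of finite dimensional $R$-bimodules $V,L$ of positive weights and a graded bimodule embedding $\delta:L\to F_+$, where $F=T_RV$. Let $J$ be the ideal generated by $\delta L$, and put $A=F/J$. The datum is \emph{minimal} if $\delta L\cap(F_+J+JF_+)=0$. The algebra $A$ is \emph{NCCI} if the left $A$-module $R$ has projective dimension at most $2$; this is one of the equivalent forms of the definition in \cite[\S3.1]{EG}. Put
\[
\Lo=\{\ell\in L_\natural\mid \delta\ell\in[F,F]\}.
\]

\begin{remark}
In \cite{EG} the requirement $\ell\in L_\natural$ is not written, but it is used, and it is necessary. If $\ell\in e_iLe_j$ with $i\ne j$, then $\delta\ell=[e_i,\delta\ell]$ is a commutator, while $\ell$ has zero trace and zero cyclic class. The requirement is vacuous when $|I|=1$ and for preprojective algebras.
\end{remark}

Let $W=V\oplus L$, with $V$ in degree $0$ and $L$ in degree $1$. Choose bases of all the spaces $e_iV[r]e_j$ and $e_iL[r]e_j$, and call their elements \emph{arrows} with tail at $i$ and head at $j$. Paths form a basis of $K=T_RW$. Extend $\delta$ to an odd derivation of $K$ that kills $R$ and $V$. This is the \emph{noncommutative Koszul complex}, and $H_0(K)=A$.

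The \emph{cyclic Koszul complex} is $K/[K,K]=R\oplus C$, where
\[
C=K_+/[K,K]
\]
and commutators are graded. Thus $C$ is the span of closed paths of positive length modulo signed rotation, and $H_0(C)=A_+/[A,A]$. The space $\Lo$ is a subspace of $C_1$ consisting of cycles.

Given positive integers $\dd=(d_i)_{i\in I}$, let $P=P_\dd$ be the free graded-commutative algebra on variables $x_{\alpha\beta}$. Here $x$ runs over the arrows, and if $x$ goes from $i$ to $j$ then $0\le\alpha<d_i$ and $0\le\beta<d_j$. The variable $x_{\alpha\beta}$ has the degree and weight of $x$. For a path $a=x^1\cdots x^m$ put
\[
a_{\alpha\beta}=\sum_{\gamma_1,\dots,\gamma_{m-1}}
x^1_{\alpha\gamma_1}x^2_{\gamma_1\gamma_2}\cdots x^m_{\gamma_{m-1}\beta},
\qquad\text{and, if $a$ is closed,}\qquad \Tr a=\sum_\alpha a_{\alpha\alpha}.
\]
Extend these linearly, and give $P$ the differential $\delta(x_{\alpha\beta})=(\delta x)_{\alpha\beta}$. Then $a\mapsto a_{\alpha\beta}$ and $\Tr:C\to P$ are chain maps, and $H_0(P)=\C[\Rep_\dd A]$. The \emph{Koszul complex of the representation scheme} is
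\[
\oP=\oP_\dd=P/(\Tr\Lo).
\]
It is the complex denoted $\mathbf K(\Rep_\dd A)$ in \cite[\S2.3]{EG}.

\subsection{Main result}
Let $v(\dd)$ and $l(\dd)$ be the numbers of variables $x_{\alpha\beta}$ of degree $0$ and of degree $1$, respectively.

\begin{definition}
The datum is \emph{RCI} if for every $N$ there is a $\dd$, with all $d_i>N$, such that $\dim\Rep_\dd A=v(\dd)-l(\dd)+\dim\Lo$.

It is an \emph{asymptotic RCI} if for all $r,N$ there is a $\dd$, with all $d_i>N$, such that $\oP_\dd[n]$ is acyclic for all $n\le r$.
\end{definition}

Put $\mathcal O(A)=\Sym(A_+/[A,A])$ and $\bm(t)=h(V)-h(L)$, and let
\[
\zeta=\prod_{s\ge1}\frac1{\det(\bone-\bm(t^s))},\qquad
\lambda=\prod_{r\ge1}(1-t^r)^{\dim\Lo[r]}.
\]
The following statement contains Theorems 2.2.7 and 3.7.7 of \cite{EG}.

\begin{theorem}\label{main}
For any $(V,L)$-datum the following conditions are equivalent.
\begin{enumerate}
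\item[(i)] The datum is minimal, $A$ is NCCI, and the natural map $\Lo\to H_1(C)$ is bijective.
\item[(ii)] The datum is an asymptotic RCI.
\item[(iii)] For each $n$, the complex $\oP_\dd[n]$ is acyclic whenever all the $d_i$ are large enough.
\end{enumerate}
Every RCI datum satisfies these conditions. They imply that $HH_k(A)=0$ for $k>2$, that $HH_2(A)\cong\Lo$, and that there is a natural exact sequence
\begin{equation}\label{exact}
0\to R\to HH_0(A)\to HH_1(A)\to HH_2(A)\to0.
\end{equation}
They also imply the formulas, in which $HH_1(A)$ is regarded as even,
\begin{equation}\label{series}
h(A)=(\bone-\bm(t))^{-1},\qquad h(\mathcal O(A))=\zeta/\lambda,\qquad
h(\Sym HH_1(A))=\zeta/\lambda^2.
\end{equation}
\end{theorem}

The proof will be completed in \S\ref{end}.

\section{Noncommutative complete intersections}\label{homol}

\subsection{The noncommutative Koszul complex}
The map $F\ot L\to F_+=F\ot V$, $a\ot\ell\mapsto a\,\delta\ell$, induces a map of left $A$-modules $\partial:A\ot L\to A\ot V$.

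\begin{lemma}\label{anick}
The following are equivalent:
{\rm(a)} $K$ is acyclic;
{\rm(b)} $\partial$ is injective;
{\rm(c)} the datum is minimal and $A$ is NCCI.
When they hold, there is an exact sequence
\begin{equation}\label{res}
0\to A\ot L\xrightarrow{\ \partial\ }A\ot V\to A\to R\to0.
\end{equation}
\end{lemma}

\begin{proof}
Sorting paths by their last arrow gives an exact sequence of complexes $0\to K\ot V\to K_+\to K\ot L\to0$. Its long exact sequence ends with
\[
H_1(K)\ot V\to H_1(K)\to A\ot L\xrightarrow{\ \partial\ }A\ot V\to A_+\to0.
\]
This shows that (a) implies (b), and that (b) gives \eqref{res}.

Assume (b), and suppose that $K$ is acyclic in weights less than $n$. Since $V$ and $L$ have positive weights, $H_p(K)\ot V$ and $H_p(K)\ot L$ vanish in weight $n$ for $p>0$. The long exact sequence then shows that $K[n]$ is acyclic. So (a) follows by induction.

The image of $\partial$ is the kernel $Z=J/JF_+$ of the map $A\ot V=F_+/JF_+\to A$. As $A\ot V$ and $A$ are projective, $A$ is NCCI exactly when $Z$ is projective. Applying $R\ot_A-$ to the surjection $A\ot L\to Z$ gives the map $L\to J/(F_+J+JF_+)$, which is injective exactly when the datum is minimal. Hence (b) implies (c). If (c) holds, the surjection splits and $R\ot_A\Ker\partial=0$. So $\Ker\partial=0$, because a nonzero element of least weight would survive in that quotient.
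\end{proof}

\subsection{The cyclic Koszul complex}

\begin{proposition}\label{hoch}
Suppose that $K$ is acyclic. Then $H_p(C)=0$ for $p>1$, $HH_p(A)=0$ for $p>2$, and
\[
HH_0(A)=R\oplus H_0(C),\qquad HH_1(A)\cong H_0(C)\oplus H_1(C),\qquad HH_2(A)\cong H_1(C).
\]
The sequence \eqref{exact} formed by the evident projections and inclusions is exact.
\end{proposition}

\begin{proof}
Consider the complex of bimodules
\[
0\to A\ot L\ot A\to A\ot V\ot A\to A\ot A\to A\to0.
\]
The first map replaces each path $v_1\cdots v_m$ in $\delta\ell$ by $\sum_s v_1\cdots v_{s-1}\ot v_s\ot v_{s+1}\cdots v_m$. The second sends $1\ot v\ot1$ to $v\ot1-1\ot v$, and the third is multiplication. Filter by the weight of the last factor $A$. The associated graded complex is \eqref{res} tensored with $A$, so our complex is a projective bimodule resolution. Therefore $HH_\bullet(A)$ is the homology of
\begin{equation}\label{small}
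(A\ot L)_\natural\to(A\ot V)_\natural\to A_\natural .
\end{equation}

Let $\Omega$ be the span of closed paths with one marked arrow, modulo signed rotation. Its differential is $\delta$, with the rule that when a marked arrow is replaced by a path, the mark goes to each arrow of that path in turn. Rotating the mark to the last place identifies $\Omega$ with $(K\ot W)_\natural$. We have maps
\begin{equation}\label{four}
0\to C\xrightarrow{\ \NN\ }\Omega\xrightarrow{\ b\ }(K_+)_\natural\xrightarrow{\ q\ }C\to0,
\end{equation}
where $\NN$ sums over all markings, $b(a\ot x)=[a,x]$, and $q$ is the projection. They are chain maps; for $b$, the sum over the positions of the mark telescopes.

On paths of length $m$, both middle terms are $(W^{\ot m})_\natural$, on which the signed rotation $\tau$ generates an action of $\Z/m$. The outer terms are the coinvariants, $\NN=\sum_{s<m}\tau^s$, and $b=1-\tau$. So \eqref{four} is exact.

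Let $\varepsilon:\Omega\to C$ erase the mark and multiply by the weight of the marked arrow. This is a chain map because $\delta$ preserves weight, and $\varepsilon\NN=n\cdot\Id$ on $C[n]$. Thus $\Omega=\NN(C)\oplus\Ker\varepsilon$ as complexes. The map $b$ kills the first summand and embeds the second with cokernel $C$. Hence the cone of $b$ has homology $H_p(C)\oplus H_{p-1}(C)$ in degree $p$.

On the other hand, the cone has a filtration with quotients $(K_+)_\natural$, $(K\ot V)_\natural$ and $(K\ot L)_\natural$. The quasi-isomorphism $K\to A$ induces a map from the cone to the positive weight part of \eqref{small}, which is a quasi-isomorphism on each quotient. Therefore
\[
HH_p(A)_+\cong H_p(C)\oplus H_{p-1}(C).
\]
The left side vanishes for $p>2$, which forces $H_p(C)=0$ for $p>1$. The weight zero part of \eqref{small} is $R$, in degree $0$. All the assertions follow. The two middle maps of \eqref{exact} are induced by $\NN q$, so they involve no choices.
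\end{proof}

\subsection{Hilbert series}
For $g=\sum_{r\ge1}a_rt^r$ put
\[
\Exp g=\prod_r(1-t^r)^{-a_r}=\exp\sum_{k\ge1}g(t^k)/k .
\]
This operation turns sums into products, and $\Exp h(M)=h(\Sym M)$ for an even vector space $M$.

\begin{lemma}\label{count}
The Euler characteristic $\chi=\sum_p(-1)^ph(C_p)$ satisfies $\Exp\chi=\zeta$.
\end{lemma}

\begin{proof}
The contribution of paths of length $m$ is the average of the graded supertraces of the elements of $\Z/m$ on $(W^{\ot m})_\natural$. If $m=kl$, there are $\varphi(k)$ elements of order $k$. Each of them fixes, up to sign, exactly the paths $w^k$ with $w$ closed of length $l$. It acts on $w^k$ by $(-1)^{(k-1)\deg w}$, so this path contributes $(-1)^{\deg w}t^{k|w|}$ to the supertrace. The sum over $w$ is $\Tr\bm(t^k)^l$. With $f(t)=-\log\det(\bone-\bm(t))$ we get
\[
\chi=\sum_{k,l\ge1}\frac{\varphi(k)}{kl}\Tr\bm(t^k)^l=\sum_{k\ge1}\frac{\varphi(k)}k f(t^k).
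\]
Since $\sum_{k\mid s}\varphi(k)=s$, it follows that $\log\Exp\chi=\sum_sf(t^s)=\log\zeta$.
\end{proof}

\begin{corollary}\label{reduce}
Condition {\rm(i)} of Theorem \ref{main} is equivalent to
\[
(*)\qquad\text{the complexes $K$ and $C/\Lo$ are acyclic.}
\]
It implies the assertions of that theorem on Hochschild homology and Hilbert series.
\end{corollary}

\begin{proof}
By Lemma \ref{anick}, we may assume that $K$ is acyclic, so that $H_p(C)=0$ for $p>1$. Then $H_p(C/\Lo)=0$ for $p>2$, and $H_2(C/\Lo)$ and $H_1(C/\Lo)$ are the kernel and cokernel of $\Lo\to H_1(C)$. This proves the equivalence.

The assertions on Hochschild homology follow from Proposition \ref{hoch}, and the formula for $h(A)$ from \eqref{res}. Finally, $h(H_0(C))=\chi+h(\Lo)$ and $h(HH_1(A))=\chi+2h(\Lo)$. Applying $\Exp$ gives the other two formulas in \eqref{series}, since $\Exp h(\Lo)=1/\lambda$.
\end{proof}

\section{The evaluation map}\label{eval}

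The two propositions of this section hold for an arbitrary $(V,L)$-datum. We fix a weight $n\ge1$.

\subsection{Tracks}

\begin{proposition}\label{retract}
If all $d_i>n$, then the complexes $K[n]$ and $(C/\Lo)[n]$ are direct summands of $\oP[n]$.
\end{proposition}

\begin{proof}
For a path $w=x^1\cdots x^m$ of weight $n$, put $c_s=|x^1|+\dots+|x^s|$, so that $c_0=0$ and $c_m=n$. The \emph{track} of $w$ is the nonzero monomial
\[
x^1_{c_0c_1}\,x^2_{c_1c_2}\cdots x^m_{c_{m-1}c_m}.
\]
It determines $w$. Define $\pi:P[n]\to K[n]$ by sending the track of $w$ to $w$, and all monomials that are not tracks up to sign to $0$.

We claim that $\pi$ is a chain map. Each term in the differential of a monomial $\mu$ replaces a factor $\ell_{\alpha\beta}$ by a chain of factors leading from $\alpha$ to $\beta$, of the same total weight. If the result is a track, then the new factors are consecutive in it, and merging them shows that $\mu$ is a track. If $\mu$ is a track, then for each path in $\delta\ell$ exactly one choice of the inner indices gives a track, because the weights dictate these indices. With the factors written in the order of the path, the signs in $P$ and $K$ agree. This proves the claim.

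Since the weights dictate the indices, we also have $\pi(w_{0n})=w$. No track has a factor $\ell_{\alpha\alpha}$, so $\pi$ kills the ideal $(\Tr\Lo)$. Thus the chain map $K[n]\to\oP[n]$, $w\mapsto w_{0n}$, has a left inverse which is a chain map.

For a closed path $w$ of weight $n$, define its $n$ \emph{cyclic tracks} by the same formula with the indices $c+c_s$ reduced modulo $n$, where $0\le c<n$. The factors of a cyclic track are distinct variables, and they determine $w$ up to rotation. Rotation produces the same sign in $P$ as in $C$. So we may define $\pi':P[n]\to C[n]$ by sending each cyclic track of $w$ to the class of $w$, and all other monomials to $0$.

The argument above shows that $\pi'$ is a chain map and that $\pi'(\Tr w)=nw$. A cyclic track with a factor $\ell_{\alpha\alpha}$ has $|\ell|=n$, and so has no other factor. Hence $\pi'$ maps the weight $n$ part of $(\Tr\Lo)$ into $\Lo$. Thus $\pi'/n$ induces a left inverse to $\Tr:(C/\Lo)[n]\to\oP[n]$.
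\end{proof}

\subsection{Averaging}
Form the DG algebra of formal traces and formal matrix entries,
\[
S=\Sym\Big(C\ \oplus\ \bigoplus_{i,j\in I}\ \bigoplus_{\alpha<d_i,\ \beta<d_j}e_iK_+e_j\Big).
\]
Write $[a]$ for the class of $a$ in $C$, and $[a]_{\alpha\beta}$ for the copy of $a\in e_iK_+e_j$ in the summand indexed by $\alpha,\beta$. The \emph{evaluation map} is the DG algebra homomorphism
\[
\Phi:S\to P,\qquad [a]\mapsto\Tr a,\qquad [a]_{\alpha\beta}\mapsto d_j\,a_{\alpha\beta}.
\]
We write $\delta_S$ and $\delta_P$ for the two differentials.

\begin{proposition}\label{lift}
If all the $d_i$ are large enough, then every cycle in $P[n]$ is the image under $\Phi$ of a cycle in $S[n]$.
\end{proposition}

To prove this we describe $S$ in pictures. A \emph{diagram} is a finite list of arrows in which some heads are glued to tails lying at the same vertex, each end being used at most once. Every unglued end at a vertex $i$ carries a label from $\{0,\dots,d_i-1\}$. Labels at different vertices count as different.

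The gluings string the arrows into closed paths and paths with labelled ends. The product of the corresponding symbols, with the Koszul sign of the reordering, is an element of $S$. The nonzero elements obtained in this way form a basis, up to signs, and we give $S$ the $\ell^1$-norm in this basis. The differential $\delta_S$ replaces each arrow $\ell$ of degree $1$ in turn by the glued paths of $\delta\ell$, whatever is attached to the two ends of $\ell$.

Diagrams without gluings will be called \emph{monomials}. Their span is mapped by $\Phi$ isomorphically onto $P$, and we identify it with $P$ as a normed vector space. The factor $d_j$ in the definition of $\Phi$ turns every sum over an index into an average. So $\Phi$ \emph{undoes each gluing, gives the two ends a common label, and averages over all choices of these labels}. In particular $\|\Phi\|\le1$.

\begin{lemma}\label{approx}
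There is a linear map $\Psi:P[n]\to S[n]$ such that
\[
\Phi\Psi=\Id\qquad\text{and}\qquad\|\Psi\delta_P-\delta_S\Psi\|\le\kappa/d,
\]
where $d=\min_id_i$ and $\kappa$ does not depend on $\dd$.
\end{lemma}

\begin{proof}
Suppose that $u$ is a pair, consisting of a head and a tail of a diagram, which carry the same label. Let $g_u$ erase this label and glue the two ends. Let $r_u$ replace it, on these two ends, by an arbitrary common label and take the average. Operations at disjoint pairs commute. For a set $X$ of disjoint such pairs put
\[
T_X=\prod_{u\in X}(1+g_u-r_u).
\]
A diagram of weight $n$ has at most $n$ arrows, so its image under $T_X$ has norm at most $3^n$.

A \emph{joint} of a monomial $\mu$ is a head and a tail with a common label that occurs nowhere else in $\mu$. Define $\Psi\mu=T_X\mu$, where $X$ is the set of joints of $\mu$. This is compatible with reordering the list, so it defines a linear map on $P[n]$. Since $\Phi g_u=\Phi r_u$, we have $\Phi\Psi=\Id$.

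Fix $\mu$ and its set of joints $X$. Write $\delta_S\mu=\sum_k\theta_k\nu_k$, where each $\nu_k$ is $\mu$ with one arrow replaced by a glued path. Then $\sum_k|\theta_k|\le n\theta$, where $\theta$ bounds the sum of the absolute values of the coefficients of $\delta\ell$, for every arrow $\ell$. The ends of $\mu$ persist in $\nu_k$, and the rule for $\delta_S$ ignores what is attached to them. Together with $\delta_P\mu=\Phi\delta_S\mu$, this gives
\[
\delta_S\Psi\mu=\sum_k\theta_k\,T_X\nu_k,\qquad
\Psi\delta_P\mu=\sum_k\theta_k\,\Psi\Phi\nu_k .
\]
It remains to compare $T_X\nu$ with $\Psi\Phi\nu$ for $\nu=\nu_k$.

Let $Y$ be the set of gluings of $\nu$. Let $\nu_\gamma$ be the monomial obtained by undoing them and labelling them by $\gamma=(\gamma_u)_{u\in Y}$. Then $\Phi\nu=\avg_\gamma\nu_\gamma$. Averaging over $\gamma_u$ cancels the terms $1$ and $-r_u$ of $T_Y$ and leaves $g_u$. Hence
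\[
\Psi\Phi\nu=\avg_\gamma\Psi\nu_\gamma,\qquad T_X\nu=\avg_\gamma T_XT_Y\nu_\gamma .
\]
If the labels $\gamma_u$ differ from each other and from all labels of $\mu$, then the set of joints of $\nu_\gamma$ is $X\sqcup Y$, and $\Psi\nu_\gamma=T_XT_Y\nu_\gamma$. There are at most $n$ new labels, each of which has to avoid at most $2n$ values. So the remaining $\gamma$ make up a proportion at most $2n^2/d$ of all choices, and for them the two terms differ in norm by at most $2\cdot3^n$. The lemma follows, with $\kappa=4\theta n^33^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
There is a constant $B$, independent of $\dd$, such that every $y\in S[n]$ lies within distance $B\|\delta_Sy\|$ of a cycle. Indeed, sort the diagrams by the multiset of pairs of labels at the ends of their open paths. This splits $S[n]$ into an $\ell^1$-direct sum of finite dimensional subcomplexes. There are at most $n$ open paths, so up to renaming labels these subcomplexes belong to a finite list that does not depend on $\dd$. Each member of the list admits such a constant, and we take the largest.

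Suppose that $d\ge2B\kappa$, and let $z\in P[n]$ be a cycle. By Lemma \ref{approx} we have $\|\delta_S\Psi z\|\le\kappa\|z\|/d$. So there is a cycle $y\in S[n]$ with $\|\Psi z-y\|\le\|z\|/2$. Applying $\Phi$ gives
\[
\|z-\Phi y\|\le\|z\|/2 .
\]
Repeat this with the cycle $z-\Phi y$, and so on. We find that $z$ lies in the closure of the image of the cycles of $S[n]$. That image is a finite dimensional subspace, so it is closed.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
By Corollary \ref{reduce}, we may replace (i) by $(*)$, and the assertions on Hochschild homology and Hilbert series are already proved. Clearly (iii) implies (ii). By Proposition \ref{retract}, (ii) implies $(*)$, since a direct summand of an acyclic complex is acyclic.

Assume $(*)$. Choose a graded complement to $\Tr\Lo$ in the span of the variables of degree $1$. Together with the variables of degree $0$, it generates a DG subalgebra of $P$ that maps isomorphically onto $\oP$. So cycles of $\oP$ lift to cycles of $P$. By Proposition \ref{lift}, the composite $S[n]\to P[n]\to\oP[n]$ is then surjective on homology for all large $\dd$. This composite factors through
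\[
S/(\Lo)=\Sym\Big(C/\Lo\ \oplus\ \bigoplus e_iK_+e_j\Big).
\]
In characteristic zero $\Sym$ commutes with homology, so this complex is acyclic by $(*)$. Hence $\oP[n]$ is acyclic, which is (iii).

Finally, $\oP_\dd$ is the Koszul complex of $l(\dd)-\dim\Lo$ weighted homogeneous polynomials that define $\Rep_\dd A$ in an affine space of dimension $v(\dd)$. If the datum is RCI, then for arbitrarily large $\dd$ their number equals the codimension. They then form a regular sequence, and their Koszul complex is acyclic \cite[Theorems 17.4 and 16.5]{Ma}. So an RCI datum satisfies (ii). \qed

\end{document}
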